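\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\renewcommand{\l}{\lambda}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}
\title[Fock-type integrals and Bessel series for all parameters]{Fock-type integrals and Bessel series of the generalized divisor function for all values of the parameters}
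\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification.} Primary 11M06, 33C10; Secondary 33C65, 34M15.\\
\textit{Keywords and phrases.} Bessel functions, generalized divisor function, Appell function, Schwarz's list}

\begin{abstract}
Dixit and Roy transformed a series involving $\sigma_s(n)$ and a conjugate pair of products $I_\l K_\l$ into a series of Gaussian hypergeometric functions, under restrictions on $s$ and $\l$. They left open the other values of $s$, as well as the series in which the two products are subtracted. We extend their transformation to all complex $s$ and $\l$ and to all rational additive twists. We then transform the series containing a single product, again for all $s$ and $\l$, which settles the case of the difference. Here Appell's function $F_1$ appears. Finally, we determine all $(s,\l)\in\CC^2$ for which Gaussian hypergeometric functions of algebraic arguments suffice for the single series or for the difference. They form three families of lines, with certain lattice points removed, and nine classes of isolated points arising from Schwarz's list.
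\end{abstract}
\maketitle

\section{Introduction}\label{intro}
A problem on the field of an alternating current led Fock and Bursian \cite{fb} to express a product $I_\l K_\l$ of modified Bessel functions as a Hankel transform of order zero. Koshliakov \cite{kosh} extended their formula to an arbitrary order $s$. We state his result in a normalization which remains meaningful for every complex $\l$.

Let $\Omega:=\CC\setminus(-\infty,0]$. Powers have their principal values unless an analytic continuation is indicated. For $\a,\b\in\Omega$, put
\begin{equation*}
c=c(\a,\b):=\frac{(\sqrt\a+\sqrt\b)^2}{4},\qquad r:=\frac{\sqrt\a-\sqrt\b}{\sqrt\a+\sqrt\b},\qquad \vartheta:=\max(|\arg\a|,|\arg\b|),
\end{equation*}
so that $c\in\Omega$ and $r^2\notin[1,\infty)$. For $|\arg x|<\pi-\vartheta$, let
\begin{equation}\label{g}
g(x):=r^{-\l}I_\l\big(2\pi(\sqrt\a-\sqrt\b)\sqrt x\big)\,K_\l\big(2\pi(\sqrt\a+\sqrt\b)\sqrt x\big).
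\end{equation}
Here $r^{-\l}I_\l(rz)$ means $(z/2)^\l\sum_{j\ge0}(rz/2)^{2j}/(j!\,\G(\l+j+1))$, so $\a=\b$ is allowed. With $\mathbf F(a,b;d;z):={}_2F_1(a,b;d;z)/\G(d)$, define
\begin{align}
M(w)=M(w;\a,\b)&:=\G(w+\l)\,c^{-w}\,\mathbf F(w,w+\l;\l+1;r^2),\label{M}\\
A(t)=A(t;\a,\b)&:=c^\l\,c(\a+t,\b+t)^{-\l}\,M(1+s;\a+t,\b+t).\label{A}
\end{align}
After Euler's transformation of ${}_2F_1$, Koshliakov's formula states that for $\a>\b>0$, $x>0$, $\Re(s)>-1$, $\Re(s+2\l)>-3/2$ and $s+\l\ne-1$,
\begin{equation}\label{kosh}
\int_0^\infty t^{s/2}J_s(4\pi\sqrt{xt})A(t)\,dt=2(2\pi\sqrt x)^sg(x).
\end{equation}
Berndt, Dixit, Kim and Zaharescu \cite{bdkz} used it to transform $\sum r_k(n)g(n)$, where $r_k(n)$ counts representations by $k$ squares.

For $\sigma_s(n)=\sum_{d|n}d^s$, the role of $J_s$ is played by the Koshliakov kernel $F_s^++F_s^-$, where
\begin{equation*}
F_s^+(y):=-\cos\left(\tfrac{\pi s}2\right)Y_s(y)-\sin\left(\tfrac{\pi s}2\right)J_s(y),\qquad F_s^-(y):=\tfrac2\pi\cos\left(\tfrac{\pi s}2\right)K_s(y).
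\end{equation*}
Dixon and Ferrar \cite[p.~168]{df} reported that with a kernel of this kind they could obtain simple formulas only by combining two integrals. Following this principle, Dixit and Roy \cite[Theorem 2.1]{dr} found the analogue of \eqref{kosh} for $A(it)+A(-it)$. (Their function $\mathcal A(t)$ is $4^sr^\l\G(\l+1)A(it)/\G(s+\l+1)$.) From it they derived a transformation for
\begin{equation}\label{pair}
\sum_{n=1}^\infty\sigma_s(n)\{g(in)+g(-in)\}
\end{equation}
when $\Re(\l)>0$ and either $\Re(s+\l)>0$ or $s=-\l$ \cite[Theorem 2.2]{dr}. They continued it to $\Re(\l)>-1$ \cite[Theorem 7.1]{dr} and noted that further continuation in $\l$ is possible. They left open whether a transformation exists for the remaining $s$ \cite[Remark 1]{dr}. They also raised the problem of transforming
\begin{equation}\label{diff}
\sum_{n=1}^\infty\sigma_s(n)\{g(in)-g(-in)\},
\end{equation}
which contains a series from page 336 of Ramanujan's Lost Notebook \cite[Section 8]{dr}.

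The results known to us for \eqref{diff}, or for the single series $\sum\sigma_s(n)g(n)$, require either an odd $s$ or a single Bessel function in each product. Berndt, Dixit, Gupta and Zaharescu \cite{bdgz} treated products $I_\l K_\l$ for Dirichlet series with Hecke's functional equation, which covers $\sigma_s(n)$ for odd positive integers $s$. For $\a=\b$, the single series was transformed by Vorono\"{\i} \cite{vor} when $s=\l=0$ and by Cohen \cite[Theorem 3.4]{cohen} when $s=-\l$. It was studied further by Banerjee and Maji \cite{bm} and, with characters, by Banerjee and Khurana \cite{bk}. Ramanujan's case $\a=\b$, $\l=-1/2$ of \eqref{diff} was settled for $\Re(s)>0$ by Berndt, Dixit, Roy and Zaharescu \cite[Theorem 1.1]{bdrz}.

We solve both problems of Dixit and Roy for all complex $s$ and $\l$, using Mellin transforms as in \cite{bdrz}. The formula for the single series involves a function more complicated than ${}_2F_1$. We determine exactly when this can be avoided, and so give the observation of Dixon and Ferrar a precise form.

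\section{Main Results}\label{mr}
The integral of Dixit and Roy is the sum of two identities, each containing one Bessel product.

\begin{theorem}\label{t1}
Let $\Re(\a),\Re(\b)>0$ and $x>0$. For $\Re(s)>-1$, $\Re(s+2\l)>-3/2$ and $s+\l\ne-1$,
\begin{equation}\label{t1e}
\int_0^\infty t^{s/2}\left\{F_s^+(4\pi\sqrt{xt})A(\pm it)+F_s^-(4\pi\sqrt{xt})A(\mp it)\right\}dt=2(2\pi\sqrt x)^sg(\mp ix).
\end{equation}
\end{theorem}

Adding the two identities gives \cite[Theorem 2.1]{dr}, with its conditions $\Re(\l)>-1/2$ and $\Re(s+\l)>-1$ relaxed to those of \eqref{kosh}. Subtracting them gives the analogue for the second Koshliakov kernel $F_s^--F_s^+$.

We call $(s,\l)$ \emph{generic} if none of $s$, $\l$, $s+\l$ is an integer. The next two theorems hold for all $(s,\l)$. At a non-generic point, the summands $A_N$, $H_\delta$ and the finite parts $P_N$, $R_\delta$ are understood as limits from generic points, with $N$ or $\delta$ fixed. The proofs show that these limits exist. Let
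\begin{equation*}
m_k:=\operatorname*{Res}_{w=-\l-k}M(w)=\frac{(-1)^k}{k!}c^{\l+k}\,\mathbf F(-\l-k,-k;\l+1;r^2).
\end{equation*}
For $q\ge1$ and $h\bar h\equiv1\pmod q$, write $e(x)=e^{2\pi ix}$ and let $\Lambda_h(w)$ be the meromorphic continuation of
\begin{equation*}
(2\pi)^{-w}\G(w)\sum_{n\ne0}\sigma_s(|n|)\,e(nh/q)\,(in/q)^{-w}.
\end{equation*}
For $q=1$, this is $\zeta(1-w)\zeta(w-s)$.

\begin{theorem}\label{t2}
Let $\Re(\a),\Re(\b)>0$ and $s,\l\in\CC$. Let $N\ge0$ be an integer with $N+\Re(\l)>\max(0,-\Re(s))$. Then
\begin{equation}\label{t2e}
\sum_{n\ne0}\sigma_s(|n|)\,e\Big(\frac{nh}q\Big)g\Big(\frac{in}q\Big)=P_N+\frac1{2(2\pi)^{s+1}}\sum_{n\ne0}\sigma_s(|n|)\,e\Big(\frac{n\bar h}q\Big)A_N\Big(\frac{in}q\Big),
\end{equation}
where both series converge absolutely and
\begin{align*}
A_N(t)&:=A(t)-\sum_{k=0}^{N-1}\frac{m_k\G(1+s+\l+k)}{t^{1+s+\l+k}},\\
P_N&:=-\frac{\zeta(-s)}{2\l}+\frac{\zeta(-s)A(0)}{2(2\pi)^{s+1}}+\frac12\sum_{k=0}^{N-1}(2\pi)^{\l+k}m_k\Lambda_h(-\l-k).
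\end{align*}
\end{theorem}

\begin{remark}
For $q=1$, the left-hand side is \eqref{pair}, and the cases $N=0,1$ contain \cite[Theorems 2.2 and 7.1]{dr}. Subtracting the identities for $h$ and $-h$ transforms \eqref{diff} twisted by $\sin(2\pi nh/q)$.
\end{remark}

For the single series, we first take $\a,\b,t>0$ and set
\begin{equation*}
Q_t(v):=c(1-v)(1-r^2v)+tv=c(1-\xi_+v)(1-\xi_-v),\qquad \xi_\pm:=\left(\frac{\sqrt{\a-t}\pm\sqrt{\b-t}}{\sqrt\a+\sqrt\b}\right)^2.
\end{equation*}
For $\Re(s)>-1$ and $\Re(s+\l)>-1$, define
\begin{align}\label{E}
E(t)&:=\G(s+1)\int_0^1\frac{v^{s+\l}\,dv}{Q_t(v)^{s+1}}\nonumber\\
&\phantom{:}=\frac{\G(s+1)}{(s+\l+1)c^{s+1}}F_1(s+\l+1;s+1,s+1;s+\l+2;\xi_+,\xi_-),
\end{align}
where $F_1$ is Appell's function. This continues holomorphically to all $(s,\l)$ for which neither $s$ nor $s+\l$ is a negative integer. Lemma \ref{l3} continues it to $\a,\b\in\Omega$ and $|\arg t|<2\pi-\vartheta$. Put
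\begin{equation}\label{H}
H(t):=\frac1\pi\cos\left(\frac{\pi s}2\right)E(t)+\frac1{2\pi}\left\{e^{i\pi s/2}E(te^{i\pi})+e^{-i\pi s/2}E(te^{-i\pi})\right\}.
\end{equation}

\begin{theorem}\label{t3}
Let $\a,\b\in\Omega$ and $s,\l\in\CC$. Choose $\delta>\max(0,-\Re(s))$ such that $\delta$ and $\delta-\Re(\l)$ are not integers. Then
\begin{equation}\label{t3e}
\sum_{n=1}^\infty\sigma_s(n)g(n)=R_\delta+\frac1{2(2\pi)^{s+1}}\sum_{n=1}^\infty\sigma_s(n)H_\delta(n),
\end{equation}
where both series converge absolutely and
\begin{align*}
H_\delta(t)&:=H(t)+\frac2\pi\cos\left(\frac{\pi s}2\right)\sum_{1\le j<(\delta+1)/2}\frac{\G(s+2j)M(1-2j)}{t^{s+2j}}\\
&\quad+\sum_{0\le k<\delta-\Re(\l)}\frac{\sin\left(\frac\pi2(s+\l+k)\right)}{\cos\left(\frac\pi2(\l+k)\right)}\,\frac{m_k\G(1+s+\l+k)}{t^{1+s+\l+k}},\\
R_\delta&:=-\frac{\zeta(-s)}{4\l}-\frac{\zeta(-s)A(0)}{4(2\pi)^{s+1}\sin(\pi s/2)}+\sum_{0\le k<\delta-\Re(\l)}\frac{(2\pi)^{\l+k}m_k\zeta(1+\l+k)\zeta(-s-\l-k)}{4\cos\left(\frac\pi2(\l+k)\right)}\\
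&\quad-\sum_{0\le j<(\delta+1)/2}(-1)^j(2\pi)^{2j-2}M(1-2j)\zeta(2j)\zeta(1-2j-s).
\end{align*}
\end{theorem}

If $\Re(s)>-1$ and $\Re(\l)>\max(0,-\Re(s))$, one can choose $\delta$ so that $H_\delta=H$. Replacing $(\a,\b)$ by $(\pm i\a,\pm i\b)$ transforms each half of \eqref{pair} separately, and hence also \eqref{diff}. The case $s=\l=0$ gives an elementary formula, which becomes Vorono\"{\i}'s identity when $\a=\b$.

\begin{corollary}\label{cor}
Let $\a\ge\b>0$, let $d(n)=\sigma_0(n)$, and let $\g$ be Euler's constant. Then
\begin{align*}
&\sum_{n=1}^\infty d(n)I_0\big(2\pi(\sqrt{n\a}-\sqrt{n\b})\big)K_0\big(2\pi(\sqrt{n\a}+\sqrt{n\b})\big)=-\frac\g4-\frac{\log c}8-\frac{\log(4\pi^2\a\b/c)}{8\pi^2\sqrt{\a\b}}\\
&\qquad+\frac1{2\pi^2}\sum_{n=1}^\infty d(n)\left\{\frac{\cosh^{-1}\Big(\frac{n+\sqrt{\a\b}}{2\sqrt{cn}}\Big)}{\sqrt{(n-\a)(n-\b)}}-\frac{\sinh^{-1}\Big(\frac{n-\sqrt{\a\b}}{2\sqrt{cn}}\Big)}{\sqrt{(n+\a)(n+\b)}}\right\}.
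\end{align*}
For $\b\le n\le\a$, the first quotient is defined by analytic continuation in $n$.
\end{corollary}

We now ask when $F_1$ can be dispensed with. Let $\cR$ be the space of finite linear combinations of the functions $x^w(\log x)^j$, where $w\in\CC$ and $j=0,1,2,\dots$. We call $\tilde f$ a \emph{dual} of $f$ if $\tilde f(t)=O(t^{-p})$ as $t\to\infty$ for some $p>\max(1,1+\Re(s))$ and, as a function of $x>0$,
\begin{equation}\label{dual}
\sum_{n=1}^\infty\sigma_s(n)f(nx)-x^{-1-s}\sum_{n=1}^\infty\sigma_s(n)\tilde f(n/x)\in\cR.
\end{equation}
This is the form taken by the transformations of \cite{dr}, and by \eqref{t3e}, when $(\a,\b)$ is replaced by $(x\a,x\b)$.

We call a function \emph{Gaussian} if, on some interval, it is a rational expression in algebraic functions of $t$ and in functions $y(\phi(t))$, where each $\phi$ is algebraic and each $y$ solves a Gauss hypergeometric equation. Complex powers, logarithms and incomplete beta functions of algebraic arguments are Gaussian. The class is closed under differentiation and analytic continuation. Let $\|x\|$ be the distance from a real number $x$ to the nearest integer.

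\begin{theorem}\label{t4}
Let $\a>\b>0$ and $s,\l\in\CC$. Let $f(x)$ be either $g(x)$ or $ag(ix)+bg(-ix)$ with $a\ne b$. Then $f$ has a Gaussian dual if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $s\in\ZZ$, excluding the case in which $s$ is even, $\l\in\ZZ$ and $|\l|<-s$;
\item[(ii)] $\l\in\frac12+\ZZ$;
\item[(iii)] $s+\l$ or $s-\l$ is a non-negative integer;
\item[(iv)] $s$ and $\l$ are real and $(\|s\|,\|\l\|)$ is one of
\begin{equation*}
(\tfrac16,\tfrac13),\ (\tfrac16,\tfrac14),\ (\tfrac14,\tfrac13),\ (\tfrac16,\tfrac15),\ (\tfrac16,\tfrac25),\ (\tfrac1{10},\tfrac13),\ (\tfrac3{10},\tfrac13),\ (\tfrac1{10},\tfrac15),\ (\tfrac3{10},\tfrac25).
\end{equation*}
\end{enumerate}
In all other cases, no dual of $f$ is a rational expression in solutions of homogeneous second-order linear differential equations with algebraic coefficients.
\end{theorem}

Section \ref{pre} collects the integral representations that we need. Sections \ref{p1}, \ref{p2} and \ref{p3} contain the proofs of the first three theorems and of the corollary. Theorem \ref{t4} is proved in Section \ref{p4}, and Section \ref{cr} mentions some remaining questions.

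\section{Certain integral representations}\label{pre}
We write $\int_{(\sigma)}$ for an integral along the line $\Re(w)=\sigma$.

\begin{lemma}\label{l1}
For $\a,\b\in\Omega$ and $\Re(w)>\max(0,-\Re(\l))$,
\begin{equation}\label{mel}
\int_0^\infty g(x)x^{w-1}\,dx=\tfrac12(2\pi)^{-2w}\G(w)M(w).
\end{equation}
For every $\varepsilon>0$, as $|\Im(w)|\to\infty$ in any vertical strip,
\begin{equation}\label{bound}
M(w)\ll e^{(\vartheta-\pi/2+\varepsilon)|\Im(w)|},
\end{equation}
locally uniformly in $\a$, $\b$ and $\l$.
\end{lemma}
\begin{proof}
With $z=4\pi\sqrt{cx}$, the Mellin transform of $K_\l$ \cite[p.~388]{watson} gives
\begin{equation*}
\int_0^\infty(z/2)^{\l+2j}K_\l(z)x^{w-1}\,dx=\tfrac12(4\pi^2c)^{-w}\G(w+j)\G(w+\l+j).
\end{equation*}
Termwise integration proves \eqref{mel} for $\a,\b>0$. By the asymptotics of $I_\l$ and $K_\l$, the function $g$ decays like $e^{-C\sqrt{|x|}}$, with $C>0$, in closed subsectors of $|\arg x|<\pi-\vartheta$. Hence \eqref{mel} extends to $\a,\b\in\Omega$.

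Suppose that $\l\notin\ZZ$. Then $g(x)=g_1(x)+x^\l g_2(x)$ with $g_1,g_2$ entire. For $|\theta|<\pi-\vartheta$, the integral in \eqref{mel} equals $e^{i\theta w}\int_0^\infty g(xe^{i\theta})x^{w-1}dx$. Integrating the two power series termwise over $(0,1)$ continues the last integral meromorphically, and shows that it is bounded in vertical strips for large $|\Im(w)|$. Take $\theta=\pm(\pi-\vartheta-\varepsilon/2)$, with $\varepsilon$ small, and apply Stirling's formula to get \eqref{bound}. The maximum principle in $\l$ extends the bound to neighbourhoods of the integers.
\end{proof}

Let $\a>\b>0$ and $\Re(\l)>-1/2$. In the formula \cite[3.665.2]{gr}
\begin{equation*}
\int_0^\pi\frac{\sin^{2\l}\phi\,d\phi}{(1-2r\cos\phi+r^2)^{w+\l}}=\sqrt\pi\,\G(\l+\tfrac12)\,\mathbf F(w,w+\l;\l+1;r^2),
\end{equation*}
substitute $u=c(1-2r\cos\phi+r^2)$. This gives
\begin{equation}\label{geg}
M(w)=\G(w+\l)\int_\b^\a\frac{d\mu(u)}{u^{w+\l}},\qquad A(t)=\G(1+s+\l)\int_\b^\a\frac{d\mu(u)}{(u+t)^{1+s+\l}},
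\end{equation}
where
\begin{equation*}
d\mu(u):=\frac{((\a-u)(u-\b))^{\l-1/2}\,du}{\sqrt\pi\,\G(\l+\frac12)(\sqrt\a-\sqrt\b)^{2\l}}.
\end{equation*}
The derivative of $u^{-w-\l-1}((\a-u)(u-\b))^{\l+1/2}$ has integral zero over $(\b,\a)$. Hence
\begin{equation}\label{rec}
(w^2-\l^2)M(w)-(w+\tfrac12)(\a+\b)M(w+1)+\a\b M(w+2)=0,
\end{equation}
and this holds for all $\l$ by analytic continuation.

For generic $(s,\l)$, let $\mathcal C$ be a path from $-i\infty$ to $i\infty$, vertical outside a bounded set, which has $-k$ and $-\l-k$ on its left and $1+k$ and $1+s+k$ on its right, for all integers $k\ge0$.

\begin{lemma}\label{l3}
Let $(s,\l)$ be generic. For $\Re(\a),\Re(\b)>0$, $\Re(t)\ge0$ and $t\ne0$,
\begin{equation}\label{mbA}
A(t)=\frac1{2\pi i}\int_{\mathcal C}\G(1+s-w)M(w)t^{w-1-s}\,dw.
\end{equation}
The function $E$ continues analytically to $\a,\b\in\Omega$ and $|\arg t|<2\pi-\vartheta$, where
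\begin{equation}\label{mbE}
E(t)=\frac1{2\pi i}\int_{\mathcal C}\frac\pi{\sin\pi w}\G(1+s-w)M(w)t^{w-1-s}\,dw.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{bound}, both integrals are holomorphic in all the variables in the stated ranges. So we may assume that $\a>\b>0$ and $s,\l,t>0$, and that $\mathcal C$ is the line $\Re(w)=1/2$. We use the classical formula
\begin{equation*}
\frac{\G(\nu)}{(y+t)^\nu}=\frac1{2\pi i}\int_{(\sigma)}\G(w)\G(\nu-w)y^{-w}t^{w-\nu}\,dw\qquad(0<\sigma<\nu).
\end{equation*}
Taking $\nu=1+s+\l$, replacing $w$ by $w+\l$ and using \eqref{geg} gives \eqref{mbA}.

Next, $E(t)=\G(s+1)\int_0^1v^{\l-1}(y+t)^{-s-1}dv$ with $y=c(1-v)(1-r^2v)/v$. Euler's integral for ${}_2F_1$ gives
\begin{equation*}
\int_0^1v^{\l-1}y^{-w}\,dv=c^{-w}\int_0^1v^{w+\l-1}(1-v)^{-w}(1-r^2v)^{-w}\,dv=\G(1-w)M(w).
\end{equation*}
Taking $\nu=1+s$ now gives \eqref{mbE}. Both double integrals converge absolutely.
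\end{proof}

\section{Proof of Theorem \ref{t1}}\label{p1}
We treat the upper signs; for the lower ones, replace $i$ by $-i$ and $H_s^{(2)}$ by $H_s^{(1)}$. By \eqref{A}, $t^{1+s+\l}A(t)$ is holomorphic at $t=\infty$. The leading term of $A$ contributes a convergent oscillatory integral to the tail of \eqref{kosh}, and the remainder contributes an absolutely convergent one. Hence both sides of \eqref{kosh} are holomorphic in $(\a,\b)\in\Omega^2$, and the formula holds there.

All Bessel functions below have the argument $4\pi\sqrt{xt}$. Since $A(it;\a,\b)=e^{-i\pi(1+s)/2}A(t;-i\a,-i\b)$, we get
\begin{equation}\label{rot1}
\int_0^\infty t^{s/2}J_s\,A(it)\,dt=2e^{-i\pi(1+s)/2}(2\pi\sqrt x)^sg(-ix).
\end{equation}
In the same integral with $H_s^{(2)}=J_s-iY_s$ in place of $J_s$, turn the path to $\arg t=-\pi$. The point $it$ stays in the closed right half-plane, where $A$ is holomorphic. The small arc contributes nothing because $\Re(s)>-1$. In the variable $y=\sqrt t$, the integrand on the large arc is $e^{-4\pi i\sqrt x\,y}\,O(|y|^{-3/2-\Re(s+2\l)})$, so Jordan's lemma applies. Since $H_s^{(2)}(ze^{-i\pi/2})=\frac{2i}\pi e^{i\pi s/2}K_s(z)$, we obtain
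\begin{equation*}
\frac2\pi\int_0^\infty t^{s/2}K_s\,A(-it)\,dt=\int_0^\infty t^{s/2}(Y_s+iJ_s)A(it)\,dt.
\end{equation*}
The left-hand side of \eqref{t1e} is therefore $i\cos(\pi s/2)-\sin(\pi s/2)=e^{i\pi(1+s)/2}$ times that of \eqref{rot1}. \qed

\section{Proof of Theorem \ref{t2}}\label{p2}
The proof rests on the fact that $\Lambda_h$ has a functional equation with a single gamma factor. The same combination of the two signs of $n$ underlies the theory of period functions \cite{lz,bc}.

Estermann's function is
\begin{equation*}
D_h(w):=\sum_{n=1}^\infty\frac{\sigma_s(n)e(nh/q)}{n^w}=q^{s-2w}\sum_{j,k=1}^qe\Big(\frac{jkh}q\Big)\zeta\Big(w-s,\frac jq\Big)\zeta\Big(w,\frac kq\Big).
\end{equation*}
The following properties are well known (see \cite{bc}), and follow from those of the Hurwitz zeta function. The function $D_h$ has polynomial growth in vertical strips. For $s\ne0$, its only possible poles are simple ones at $1$ and $1+s$, with residues $q^{s-1}\zeta(1-s)$ and $q^{-s-1}\zeta(1+s)$. Moreover,
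\begin{align*}
D_h(w)&=2q^{1+s-2w}(2\pi)^{2w-s-2}\G(1-w)\G(1+s-w)\\
&\quad\times\left\{\cos\left(\tfrac{\pi s}2\right)D_{\bar h}(1+s-w)-\cos\left(\pi w-\tfrac{\pi s}2\right)D_{-\bar h}(1+s-w)\right\}.
\end{align*}
Now $\Lambda_h(w)=(q/2\pi)^w\G(w)\{e^{-i\pi w/2}D_h(w)+e^{i\pi w/2}D_{-h}(w)\}$, and
\begin{equation*}
e^{\mp i\pi w/2}\cos\left(\tfrac{\pi s}2\right)-e^{\pm i\pi w/2}\cos\left(\pi w-\tfrac{\pi s}2\right)=e^{\mp i\pi(1+s-w)/2}\sin\pi w.
\end{equation*}
The reflection formula for $\G$ therefore gives
\begin{equation}\label{fe}
\Lambda_h(w)=\Lambda_{\bar h}(1+s-w).
\end{equation}

First let $(s,\l)$ be generic. The poles of $D_{\pm h}$ at $w=1$ cancel in $\Lambda_h$, and \eqref{fe} rules out poles at the negative integers. The residue at $1+s$ is $2(2\pi)^{-1-s}\G(1+s)\cos(\frac\pi2(1+s))\zeta(1+s)=\zeta(-s)$. By \eqref{fe}, the residue at $0$ is $-\zeta(-s)$.

By \eqref{mel} and Mellin inversion, the left-hand side of \eqref{t2e} equals
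\begin{equation*}
\frac1{2\pi i}\int_{(\sigma)}\frac12(2\pi)^{-w}M(w)\Lambda_h(w)\,dw
\end{equation*}
for large $\sigma$. The integrand decays exponentially by \eqref{bound}, since $\vartheta<\pi/2$ and $\Lambda_h$ has polynomial growth. Choose $\delta\notin\ZZ$ with
\begin{equation*}
\max(0,-\Re(s),\Re(\l)+N-1)<\delta<\Re(\l)+N,
\end{equation*}
and move the line to $\Re(w)=-\delta$. The poles crossed are $0$, $1+s$ and $-\l-k$ for $0\le k<N$. Since $M(0)=1/\l$ and $M(1+s)=A(0)$, their residues add up to $P_N$.

On the new line, apply \eqref{fe} and integrate the absolutely convergent Dirichlet series termwise. This proves \eqref{t2e}, because moving the path in \eqref{mbA} gives
\begin{equation}\label{AN}
\frac1{2\pi i}\int_{(-\delta)}\G(1+s-w)M(w)t^{w-1-s}\,dw=A_N(t).
\end{equation}

Finally, let $(s,\l)$ be arbitrary and choose $\delta$ as above. Near this point, the integral \eqref{AN} is holomorphic in $(s,\l)$ and is uniformly $O(|t|^{-\delta-1-\Re(s)})$ on the imaginary axis. The function $P_N$ is holomorphic there too, being the difference of two line integrals. So the limits exist, and \eqref{t2e} follows by continuity. \qed

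\section{Proofs of Theorem \ref{t3} and its corollary}\label{p3}
\begin{proof}[Proof of Theorem \ref{t3}]
Let $(s,\l)$ be generic. By \eqref{mel}, the left-hand side of \eqref{t3e} is $\frac1{2\pi i}\int_{(\sigma)}\Psi(w)\,dw$ for large $\sigma$, where
\begin{equation*}
\Psi(w):=\tfrac12(2\pi)^{-2w}\G(w)M(w)\zeta(w)\zeta(w-s).
\end{equation*}
Two successive applications of the functional equation of $\zeta$ give
\begin{equation}\label{Psi}
\Psi(w)=\frac{M(w)\zeta(1-w)\zeta(w-s)}{4(2\pi)^w\cos(\pi w/2)}=\frac{T(w)\G(1+s-w)M(w)}{2(2\pi)^{s+1}}\zeta(1-w)\zeta(1+s-w),
\end{equation}
where
\begin{equation}\label{T}
T(w):=\frac{\sin\left(\frac\pi2(w-s)\right)}{\cos(\pi w/2)}=\frac{\cos(\pi s/2)-\cos(\pi w-\pi s/2)}{\sin\pi w}.
\end{equation}
Since $\vartheta<\pi$, the bound \eqref{bound} allows us to move the line to $\Re(w)=-\delta$. By the middle expression in \eqref{Psi}, the poles crossed are $0$, $1+s$, and those of the points $-\l-k$ and $1-2j$, with $j,k\ge0$, which lie to the right of this line. Their residues are the terms of $R_\delta$.

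On the new line, $\zeta(1-w)\zeta(1+s-w)=\sum\sigma_s(n)n^{w-1-s}$ converges absolutely. It therefore suffices to show that
\begin{equation}\label{Hd}
\frac1{2\pi i}\int_{(-\delta)}T(w)\G(1+s-w)M(w)t^{w-1-s}\,dw=H_\delta(t).
\end{equation}
By \eqref{H}, \eqref{mbE} and \eqref{T}, the same integral along $\mathcal C$ equals $H(t)$. Moving $\mathcal C$ to the line subtracts the residues at the points $1-2j$, $j\ge1$, and $-\l-k$, $k\geq0$, which lie to its right. Since $T$ has residue $-\frac2\pi\cos(\pi s/2)$ at every odd integer, we get \eqref{Hd}.

As in Section \ref{p2}, the line integrals are holomorphic near any given $(s,\l)$, which settles the non-generic case. In all cases, \eqref{Hd} holds and $R_\delta$ is the sum of the residues of $\Psi$ in $\Re(w)>-\delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $s=\l=0$ and $\delta=1/2$, so that $H_\delta=H$. For $0<t<\b$, the integral \eqref{E} equals
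\begin{equation*}
E(t)=\frac1{\sqrt\Delta}\log\frac{(t+\sqrt{\a\b}+\sqrt\Delta)^2}{4ct},\qquad\Delta:=(\a-t)(\b-t)=(t+\sqrt{\a\b})^2-4ct.
\end{equation*}
By \eqref{H}, $\pi H(t)$ is twice the expression in braces in the corollary, with $n=t$. This persists for all $t>0$ by analytic continuation.

Here $\Psi(w)=\frac12(4\pi^2c)^{-w}\G(w)^2\zeta(w)^2\,{}_2F_1(w,w;1;r^2)$. The last factor is $1+O(w^2)$ near $0$. By Euler's transformation, it is $(\sqrt{\a\b}/c)^{1-2w}(1+O((w-1)^2))$ near $1$. The residues at $0$ and $1$ are therefore $-\g/4-(\log c)/8$ and $-\log(4\pi^2\a\b/c)/(8\pi^2\sqrt{\a\b})$.
\end{proof}

\section{Proof of Theorem \ref{t4}}\label{p4}
When $\l$ is an integer, changing its sign multiplies $g$ by a non-zero constant and does not affect (i)--(iv). We may therefore assume that $\l$ is not a negative integer. The symbol $\equiv$ denotes equality modulo $\cR$. The space $\cR$ consists of Gaussian functions and is closed under differentiation and integration.

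\subsection{The duals and their differential equation}
\begin{lemma}\label{uniq}
Two duals of the same function differ by an element of $\cR$.
\end{lemma}
\begin{proof}
Their difference $\psi$ satisfies $\sum\sigma_s(n)\psi(ny)=\rho(y)$ with $\rho\in\cR$. As $y\to\infty$, both $\psi$ and $\rho$ are $O(y^{-p})$ for some $p>\max(1,1+\Re(s))$. Hence every exponent occurring in $\rho$ has real part at most $-p$. Let $\sigma_s^*$ be the Dirichlet inverse of $\sigma_s$. Its Dirichlet series $1/(\zeta(w)\zeta(w-s))$ converges absolutely near $w=p$. Thus $\psi(y)=\sum\sigma_s^*(n)\rho(ny)$, which lies in $\cR$.
\end{proof}

Replacing $(\a,\b)$ by $(x\a,x\b)$ turns $g(n)$ into $g(nx)$ and multiplies $M(w)$ by $x^{-w}$. So Theorem \ref{t3} and \eqref{Hd} show that, up to the factor $\frac12(2\pi)^{-s-1}$,
\begin{equation}\label{duals}
g(x)\ \text{has the dual}\ H_\delta(t),\qquad g(\pm ix)\ \text{has the dual}\ e^{\mp i\pi(1+s)/2}H_\delta(te^{\mp i\pi/2}).
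\end{equation}
By Lemma \ref{uniq}, only these duals need be examined.

Put $\phi_w(t):=t^{w-1-s}/\G(w-s)$ and, for $|\arg t|<2\pi$,
\begin{equation}\label{cE}
\cE_s(t):=\frac1{2\pi i}\int_{(-\delta)}\frac{\pi^2M(w)\phi_w(t)}{\sin(\pi w)\sin(\pi(w-s))}\,dw.
\end{equation}
The integrand is that of \eqref{mbE}, and modulo $\cR$ the integral does not depend on $\delta$. By \eqref{T} and \eqref{Hd},
\begin{equation}\label{HE}
\pi H_\delta(t)=\cos\left(\tfrac{\pi s}2\right)\cE_s(t)+\tfrac12e^{i\pi s/2}\cE_s(te^{i\pi})+\tfrac12e^{-i\pi s/2}\cE_s(te^{-i\pi}).
\end{equation}
If neither $s$ nor $s+\l$ is a negative integer, then $\cE_s\equiv E$. Indeed, for generic parameters, $E-\cE_s$ is a finite sum of powers of $t$ whose exponents are affine in $(s,\l)$. The corresponding polynomial in $t\,d/dt$ annihilates it, and continues to do so in the limit.

Define
\begin{equation*}
L:=(t-\a)(t-\b)\frac{d^2}{dt^2}+(s+\tfrac32)(2t-\a-\b)\frac d{dt}+(s+1)^2-\l^2.
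\end{equation*}
A direct calculation gives
\begin{equation}\label{Lphi}
L\phi_w=(w^2-\l^2)\phi_w-(\a+\b)(w-\tfrac12)\phi_{w-1}+\a\b\phi_{w-2}.
\end{equation}
Apply $L$ to \eqref{cE}, and replace $w$ by $w+1$ and $w+2$ in the last two terms. The product of sines has period $1$, and moving the lines back changes the result by an element of $\cR$. So \eqref{rec} gives the first of the relations
\begin{equation}\label{ode}
L\cE_s\in\cR,\qquad \cE_s'\equiv-\cE_{s+1},
\end{equation}
and the second follows by differentiating \eqref{cE}. Consequently, if $\cE_s$ is Gaussian then so is $\cE_{s+1}$, and the converse holds when $(s+1)^2\ne\l^2$.

\subsection{Sufficiency}
By \eqref{duals}, it is enough to prove that $H_\delta$ is Gaussian. By \eqref{HE}, this holds whenever $\cE_s$ is Gaussian.

\emph{Case} (i). For $s=0$, partial fractions express \eqref{E} through ${}_2F_1(1,\l+1;\l+2;\xi_\pm)$. By \eqref{ode}, $\cE_s$ is then Gaussian for all integers $s$ if $\l\notin\ZZ$, and for all integers $s\ge-\l$ if $\l\in\ZZ$. There remains the case of a negative odd $s$ and an integer $\l\ge0$. Then $T(w)=\pm1$. By \eqref{Hd} and \eqref{AN}, the derivative of $H_\delta$ of order $|s|$ is, up to sign and modulo $\cR$,
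\begin{equation}\label{A0}
A(t)\big|_{s=0}=\frac{c^\l\,c(\a+t,\b+t)^{-\l}}{\sqrt{(\a+t)(\b+t)}}.
\end{equation}
This is a rational function on a conic. By Cauchy's formula for repeated integration, its repeated integrals involve only algebraic functions and their logarithms.

\emph{Case} (ii). We may assume that $s\notin\ZZ$. The function $M(w)$ is a finite linear combination of the functions $\G(w+\nu)u^{-w}$ with $u\in\{\a,\b\}$ and $\nu\in\frac12+\ZZ$. For $\l\ge1/2$, this follows from \eqref{geg} by integration by parts, since the density is a polynomial. For $\l\le-1/2$, it holds because the analytic continuation of $d\mu$ in $\l$ is a combination of derivatives of Dirac masses at $\a$ and $\b$.

It thus suffices to treat \eqref{cE} with $(\a,\b,\l)$ replaced by $(u,u,\nu)$. Then $Q_t(v)=u+(t-u)v$, and $E$ is a multiple of a ${}_2F_1$ in $1-t/u$. This settles the matter unless $s+\nu$ is a negative integer. In that case $\cE_s$ is, up to sign, a repeated integral of
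\begin{equation*}
\cE_{-\nu}(t)\equiv\frac{\G(1-\nu)}\nu\cdot\frac{t^\nu-u^\nu}{t-u}.
\end{equation*}
This is rational in $\sqrt t$, so its repeated integrals are Gaussian.

\emph{Case} (iii). By the previous cases we may assume that $2s\notin\ZZ$, and by \eqref{ode} that $s=\pm\l$. If $s=-\l$, a linear substitution turns $\int_0^1Q_t(v)^{-s-1}dv$ into a difference of incomplete beta functions. If $s=\l$, we apply the classical reduction
\begin{equation*}
F_1(a;b,b';b+b';x,y)=(1-y)^{-a}\,{}_2F_1\Big(a,b;b+b';\frac{x-y}{1-y}\Big).
\end{equation*}

\emph{Case} (iv). We use the link between Schwarz's list and Jacobians of Fermat curves, which is familiar from the work of Wolfart \cite{wolfart}. None of $s$, $\l$, $s\pm\l$ is an integer. Let $\ell$ be the least common denominator of $s$ and $\l$. Inspection shows that the list of nine pairs is stable under $(s,\l)\mapsto(ks,k\l)$ for $k$ prime to $\ell$. Hence
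\begin{equation}\label{inter}
0<\|ks\|<\|k\l\|\qquad\text{whenever }(k,\ell)=1.
\end{equation}
Fix a transcendental number $z$. Let $C_z$ and $C_0$ be the cyclic covers of the $x$-line, of degree $\ell$, defined by
\begin{equation*}
y=x^{s+\l}(1-x)^{-s}(1-zx)^{-s}\qquad\text{and}\qquad y=x^{s+\l}(1-x)^{-s}.
\end{equation*}
The orders $\mu_i$ of $y$ at the branch points, including $\infty$, are $(s+\l,-s,-s,s-\l)$ and $(s+\l,-s,-\l)$ respectively.

For $(k,\ell)=1$, let $W_z^{(k)}$ and $W_0^{(k)}$ be the subspaces of $H^1(C_z,\CC)$ and $H^1(C_0,\CC)$ on which the covering group acts as it does on $y^k$. By the Chevalley--Weil formula (see \cite[Section 2]{dm}), they have dimensions $2$ and $1$, and their parts of type $(0,1)$ have dimension $\sum_i\{k\mu_i\}-1$. Here braces denote fractional parts. Write $S_z$ and $S_0$ for the two sums $\sum_i\{k\mu_i\}$.

Let $\theta\in(-\frac12,\frac12)$ be congruent to $ks$ modulo $1$. By \eqref{inter}, $\{k(s+\l)\}+\{k(s-\l)\}=1+2\theta$, so $S_z\in\{1,3\}$. Also $S_0\in\{1,2\}$, and
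\begin{equation*}
S_z-S_0=\{-ks\}+\{k(s-\l)\}-\{-k\l\}\in\{0,1\}.
\end{equation*}
Hence $(S_z,S_0)$ is $(1,1)$ or $(3,2)$. In both cases $W_z^{(k)}$ and $W_0^{(k)}$ are purely of the same Hodge type.

The sums of these spaces over $k$ are the complexifications of rational Hodge structures $W_z$ and $W_0$. They are direct summands of the cohomology, and have dimensions $2$ and $1$ over $\QQ(e^{2\pi i/\ell})$. By what we have just shown, every $\QQ(e^{2\pi i/\ell})$-linear map $W_0\to W_z$ preserves Hodge types. A non-zero multiple of it is therefore induced by a homomorphism of Jacobians, and hence by a correspondence between the curves. The images of two such maps span $W_z$.

Consider the differentials
\begin{equation*}
\omega_z:=x^{s+\l}((1-x)(1-zx))^{-s-1}dx,\qquad\eta:=x^{s+\l}(1-x)^{-s-1}dx.
\end{equation*}
They have no residues, because no $\mu_i$ is an integer. The class of $\eta$ spans $W_0^{(1)}$, since its Pochhammer period is a non-zero multiple of $\G(s+\l+1)\G(-s)/\G(\l+1)$. Thus $\omega_z$ is an exact differential plus a linear combination of images of $\eta$ under correspondences.

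The curves are defined over the algebraically closed field $\overline{\QQ(z)}$, so the homomorphisms, the correspondences and this relation can be taken over that field. Since $z$ is transcendental, we may regard it as a variable. We obtain $\omega_z=\partial_x\Theta\,dx$ with a finite sum
\begin{equation*}
\Theta(x,z)=\psi_0(x,z)+\sum_{j\ge1}a_j(z)\,\mathcal B(\psi_j(x,z)),
\end{equation*}
where the $a_j$ and $\psi_j$ are algebraic, and $\mathcal B$ denotes branches of the incomplete beta function $\int\eta$.

Now take $0<t<\b$ and $z=\xi_-/\xi_+$. This is a non-constant algebraic function of $t$, and $\xi_+=r/\sqrt z$. By \eqref{E},
\begin{equation*}
E(t)=\G(s+1)c^{-s-1}\xi_+^{-s-\l-1}\int_0^{\xi_+}\omega_z.
\end{equation*}
The integral, continued analytically in $\l$ if necessary, is the difference of the constant terms in the Puiseux expansions of $\Theta$ at $x=\xi_+$ and at $x=0$. At either point, let $\psi_j$ tend to the algebraic function $\psi_j^0(z)$. If $\psi_j^0$ is not identically $0$, $1$ or $\infty$, the constant term of $\mathcal B(\psi_j)$ is $\mathcal B(\psi_j^0(z))$. Otherwise, only finitely many terms of the local expansion of $\mathcal B$ contribute, and the constant term is algebraic in $z$. Hence $E$ is Gaussian.

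\subsection{Necessity}
We use Picard--Vessiot theory \cite{ps}, with all functions regarded as germs at a suitably chosen point $t_0\in(0,\b)$. The following criterion is in the spirit of Singer's work \cite{singer}.

\begin{lemma}\label{gal}
Let $\KK/\CC(t)$ be a Picard--Vessiot extension with group $\cG$. Suppose that $\varphi\in\KK$ is a rational expression in solutions of homogeneous second-order linear differential equations with algebraic coefficients. Then $u\tau\varphi=\tau u\varphi$ for every unipotent $u\in\cG$ and every $\tau$ in the unipotent radical of $\cG$.
\end{lemma}
\begin{proof}
Let $k$ be a finite extension of $\CC(t)$ containing the coefficients, and let $V_1,\dots,V_n$ be the solution spaces. The differential field generated by $k$, $\KK$ and the $V_j$ is a Picard--Vessiot extension of $k$, with group $\widetilde\cG$, say. Restriction maps the identity component of $\widetilde\cG$ onto that of $\cG$. So $u$ lifts to a unipotent element, and $\tau$ lifts to the unipotent radical $U$ of $\widetilde\cG$.

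If $U$ acts trivially on $V_j$, the lifts commute on $V_j$. If not, the vectors fixed by $U$ form a line, which is stable under $\widetilde\cG$. Both lifts are then unitriangular on $V_j$ in a common basis, and again commute. They also fix $k$, so they commute on $\varphi$.
\end{proof}

Every Gaussian function is a rational expression of this kind. Assume from now on that none of (i)--(iv) holds. In particular, $\cos(\pi s/2)\ne0$.

Let $V:=\ker L$. The exponents of $L$ are $0$ and $-s-\frac12$ at each of $\a$ and $\b$, and the powers at infinity are $t^{-s-1\pm\l}$. Let $\g_0$ denote continuation along the circle $|t|=t_0$, and let $\g_\a,\g_\b$ denote continuation along simple loops around $\a$ and $\b$ in the right half-plane. Then $\g_0$ fixes $V$ pointwise, while $\g_\a$ and $\g_\b$ fix $\cR$ pointwise.

\emph{Step 1: the behaviour at $t=0$.} Put
\begin{equation*}
B(t):=\sum_{m=1}^\infty M(m)\phi_m(t).
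\end{equation*}
By \eqref{geg} and continuation in $\l$, the series $\sum M(m)(-t)^{m-1}/\G(m)$ is the Taylor series of \eqref{A0}. Its radius of convergence is exactly $\b$, so the same is true of the power series $t^sB(t)$. By \eqref{rec} and \eqref{Lphi}, $LB\in\cR$. The only possible singularity of $B$ on $|t|=\b$ is therefore $\b$, and so $B$ is singular there.

By \eqref{ode}, $\cE_s$ satisfies a homogeneous equation with a regular singular point at $0$. Its asymptotic expansion at $0$, found by moving the line in \eqref{cE} to the right, therefore converges to it. Up to an element of $\cR$ and a function holomorphic at $0$, the expansion is $\pi B/\sin\pi s$ if $s\notin\ZZ$, and $-(-1)^sB\log t$ if $s\in\ZZ$. In both cases,
\begin{equation}\label{var}
(\g_0-1)\cE_s\equiv-2\pi ie^{-i\pi s}B,\qquad\g_0B=e^{-2\pi is}B.
\end{equation}

\emph{Step 2: the monodromy of $L$.} Let $y_0:=(\g_\b-1)B$, which lies in $V$. Let $\mathcal M$ be the Zariski closure of the group generated by $\g_\a$ and $\g_\b$ in $GL(V)$. We claim that some unipotent element of $\mathcal M$ moves $y_0$.

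If $s+\frac12\notin\ZZ$, the equation $Ly=LB$ has a solution holomorphic at $\b$. As $B$ is singular there, $y_0$ is a non-zero solution with exponent $-s-\frac12$ at $\b$.

Suppose first that neither of $s\pm\l$ is an integer. Then $s\notin\ZZ$, since (i) fails. In the variable $(2t-\a-\b)^2/(\a-\b)^2$, the equation $Ly=0$ is hypergeometric with exponent differences $\frac12$, $s+\frac12$ and $\l$. By the theorem of Schwarz and Kimura \cite{kimura}, a hypergeometric equation with exponent differences $\frac12,\mu,\nu$ has a Galois group containing $SL_2$, unless one of $\mu$, $\nu$, $\mu\pm\nu$ lies in $\frac12+\ZZ$, or $\mu,\nu$ are real and $(\|\mu\|,\|\nu\|)$ is, up to order, one of
\begin{equation*}
(\tfrac13,\tfrac13),\quad(\tfrac13,\tfrac14),\quad(\tfrac13,\tfrac15),\quad(\tfrac13,\tfrac25),\quad(\tfrac15,\tfrac25).
\end{equation*}
These five cases give exactly (iv), so all the exceptions are excluded. The change of variable preserves the identity component of the Galois group, and the monodromy of a Fuchsian equation is Zariski dense in that group. Hence $\mathcal M\supset SL(V)$.

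It remains in this case to check that $y_0\ne0$ when $s+\frac12\in\ZZ$. If $y_0=0$, then $B$ has a pole at $\b$, and the indicial equation shows that its order is $s+\frac12\ge1$. The equation $Ly=LB$ then has a solution holomorphic at $\b$. So $V$ contains a solution with a pole at $\b$, as well as a non-zero holomorphic one. Thus $\g_\b$ acts trivially on $V$ and $\mathcal M$ is abelian, a contradiction.

Suppose next that one of $s\pm\l$ is an integer. It is negative because (iii) fails, and $s+\frac12\notin\ZZ$ because (ii) fails. Write this integer as $-n-1$. Then $L$ maps the polynomials of degree at most $n$ to polynomials of degree less than $n$. So $V$ contains a non-zero polynomial $y_1$, and $\mathcal M$ is triangular. The eigenlines of $\g_\b$ are $\CC y_1$ and $\CC y_0$.

If $\g_\a$ commuted with $\g_\b$ on $V$, it would preserve $\CC y_0$. Then $y_0$ would be $(t-\b)^{-s-1/2}(t-\a)^\nu$ times a polynomial of some degree $d$, with $\nu\in\{0,-s-\frac12\}$. Comparison at infinity would give $\pm\l=d+\frac12$ or $s\pm\l=d$, and both are excluded. So the commutator of $\g_\a$ and $\g_\b$ is a non-trivial unipotent element. Its fixed vectors form the line $\CC y_1$, and it therefore moves $y_0$. This proves the claim.

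\emph{Step 3: the conclusion.} By \eqref{duals}, the dual of $ag(ix)+bg(-ix)$, continued from $t$ to $te^{i\pi/2}$ with $|t|<\b$, is a non-zero constant multiple of
\begin{equation*}
\varphi(t):=\pi aH_\delta(t)-\pi be^{i\pi s}H_\delta(te^{i\pi}).
\end{equation*}
The choice $a=1$, $b=0$ also covers $f=g$. By \eqref{HE}, $\varphi=\Phi+\Phi^*$, where $\Phi^*$ is a linear combination of $\cE_s(te^{\pm i\pi})$ and
\begin{equation*}
\Phi:=a\cos\left(\tfrac{\pi s}2\right)\cE_s-\tfrac b2e^{i\pi s/2}\left(\cE_s+e^{i\pi s}\g_0\cE_s\right).
\end{equation*}
By \eqref{var},
\begin{equation}\label{kappa}
(\g_0-1)\Phi\equiv\kappa B,\qquad\kappa:=-2\pi ie^{-i\pi s}(a-b)\cos\left(\tfrac{\pi s}2\right)\ne0.
\end{equation}

Let $L^*$ be obtained from $L$ by replacing $t$ with $-t$. Both $L\Phi$ and $L^*\Phi^*$ lie in $\cR$, so they are annihilated by some non-zero polynomial $\mathcal D$ in $t\,d/dt$. Let $\KK^*$ be the Picard--Vessiot field of $\mathcal DL^*$. It contains $\Phi^*$ and $\ker\mathcal D$. It is fixed pointwise by $\g_\a$ and $\g_\b$, since $\mathcal DL^*$ has no singularity in the right half-plane. Let $\KK$ be the compositum of $\KK^*$ and the Picard--Vessiot field of $\mathcal DL$, and let $\cG$ be its group.

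The elements of $\cG$ which fix $\KK^*$ pointwise move each vector of $\ker\mathcal DL$ by an element of $V$. Those which also fix $V$ pointwise therefore form a normal unipotent subgroup. This subgroup contains
\begin{equation*}
\tau:=\g_0^{-1}\g_\b\g_0\g_\b^{-1}.
\end{equation*}
Since $\g_\b^{-1}\Phi-\Phi\in V$, we have $\g_0\g_\b^{-1}\Phi=\g_\b^{-1}\Phi+(\g_0-1)\Phi$. Applying $\g_\b$ and using \eqref{kappa} gives $\g_0\Phi+\kappa y_0$. Hence $\tau\Phi=\Phi+\kappa y_0$.

Lift the element found in Step 2 to a unipotent element $u$ in the Zariski closure of $\langle\g_\a,\g_\b\rangle$ in $\cG$. It fixes $\KK^*$ pointwise, so $u\Phi-\Phi\in V$. It follows that
\begin{equation*}
u\tau\varphi-\tau u\varphi=\kappa(uy_0-y_0)\ne0.
\end{equation*}
Lemmas \ref{gal} and \ref{uniq} now give the necessity of (i)--(iv), together with the last assertion of the theorem. \qed

\section{Concluding Remarks}\label{cr}
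The factor $(a-b)\cos(\pi s/2)$ in \eqref{kappa} explains the earlier results on products $I_\l K_\l$. It vanishes when $a=b$, which is the pairing used in \cite{dr}, and when $s$ is odd, which is the setting of Hecke's functional equation used in \cite{bdgz}. For $\a=\b$, the quadratic $Q_t$ becomes linear, which is why no Appell function occurs in \cite{cohen} or in \cite[Theorem 1.1]{bdrz}.

In case (iv) of Theorem \ref{t4}, our proof shows that a reduction to incomplete beta functions exists, but it does not produce the algebraic arguments $\psi_j$. It would be interesting to find them, beginning with $(s,\l)=(\frac16,\frac13)$. One may also ask for the analogue of Theorem \ref{t4} for products $I_\l K_\nu$ of unequal orders.

\end{document}
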